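# ON THE CONSISTENCY OF GREEDY BOTTOM-UP SEGMENTATION

Claude

*Autonomous unpublished manuscript*

Bottom-up segmentation estimates change-points by repeatedly merging the two adjacent segments whose union increases the residual sum of squares the least. We prove that this classical algorithm is consistent, and we find the exact order of the signal strength it needs. For $n$ observations with standard normal errors, jumps of size at least $\kappa$ and spacings at least $\Delta$, the threshold for $\kappa^2\Delta$ is of order $\log n\,\{1+\log(e+1/\kappa)/\log\log n\}$. The algorithm is thus rate optimal for jumps bounded away from zero, and in this case normality is not needed. For smaller jumps its localization error exceeds the optimal one by the factor $\log(1/\kappa)$, and no stopping threshold of order $\log n$ is consistent in general, even for a single change. We also bound the squared error of the fitted mean without any condition on jumps or spacings.

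**1. Introduction.** This paper determines when the greedy bottom-up algorithm recovers the change-points in the mean of a sequence of independent observations.

The algorithm starts with every observation in a segment of its own. Each step merges the two neighboring segments with the smallest squared two-sample CUSUM statistic. This is the method of Ward [13] under an adjacency constraint, and it is also backward elimination in a regression on step functions. It is used in stratigraphy (Grimm [3]), in data mining (Keogh et al. [4]) and in signal processing (see the review [10]). Shin, Wu and Hao [8] proposed it, under the name *backward detection*, for finding short copy number variants. They showed that it runs in $O(n\log n)$ time and that it performs well on short segments, which top-down binary segmentation can miss.

The theory of change-point estimation is by now very precise. Wang, Yu and Rinaldo [12] and Verzelen et al. [11] identified the optimal detection and localization rates and gave procedures that attain them, among them penalized least squares. These results do not cover the greedy bottom-up algorithm. Yu and Chen [14] remark that they know of no consistency result for it, and we have found none in the later literature.

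The closest work is that of Fryzlewicz [2], who introduced a *tail-greedy* modification in which a fixed fraction of the segments is merged in every pass. His tree has logarithmic depth. This yields a squared error of order $K\log^2n$ for $K$ changes and, after two stages of post-processing, consistent change-point estimators. Maeng and Fryzlewicz [5] and Maeng, Wang and Fryzlewicz [6] extended this approach to trends and to high dimensions. Both papers rely on tail-greediness, and [6] reports that bottom-up methods tend to localize poorly. Park et al. [7] propose a variant in which merges can be undone.

For the original algorithm there is no useful a priori bound on the depth of the tree. A long segment might move past a change-point by absorbing many small pieces, each at negligible cost. A uniform bound on the CUSUM statistics of the errors does not exclude this, so one has to understand the order in which the algorithm merges pure noise.

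We show that, on a long block of noise, the last boundaries to disappear are those of one short interval with a large standardized sum. Its squared standardized sum, which we call the height of the block, is determined by that block alone. A segment can advance through many blocks in small pieces essentially only if their heights increase. For $m$ blocks this has probability about $1/m!$, and this observation gives both our upper and our lower bounds.

Section 2 describes the procedure and states the theorems. Section 3 explains the form of the threshold and treats three examples. All proofs are given in the appendices.

**2. Assumptions and the segmentation procedure.** We observe
$$X_i=\mu_i+\varepsilon_i,\qquad 1\le i\le n,\tag{2.1}$$
where $n\ge16$. The change-points $\tau_1<\dots<\tau_K$ are the indices $i$ with $\mu_i\ne\mu_{i+1}$. Put $\tau_0=0$, $\tau_{K+1}=n$ and
$$\kappa_k=|\mu_{\tau_k+1}-\mu_{\tau_k}|,\qquad \Delta_k=\min(\tau_k-\tau_{k-1},\ \tau_{k+1}-\tau_k).$$
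The scale of the errors is normalized to one, and we use one of the following assumptions.

ASSUMPTION 2.1. The $\varepsilon_i$ are independent and standard normal.

ASSUMPTION 2.2. The $\varepsilon_i$ are independent and identically distributed with $Ee^{t\varepsilon_1}\le e^{t^2/2}$ for all real $t$, and $\min_k\kappa_k\ge\kappa_*>0$.

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they are absolute under Assumption 2.1 and depend only on $\kappa_*$ under Assumption 2.2.

We identify the index $i$ with the real interval $(i-1,i]$, and write $\bar X_I,\bar\mu_I,\bar\varepsilon_I$ for averages over an interval $I$ of indices. The *cost* of merging adjacent intervals $A$ and $B$ is
$$\Phi(A,B)=\frac{|A||B|}{|A|+|B|}(\bar X_A-\bar X_B)^2.\tag{2.2}$$

Let $\Pi_0$ be the partition of $(0,n]$ into single indices. Step $N$ of the algorithm produces $\Pi_N$ by merging the adjacent pair of $\Pi_{N-1}$ with the smallest cost, the leftmost one in case of a tie. The members of these partitions are called *segments*, and their endpoints other than $0$ and $n$ are called *boundaries*.

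The costs of successive steps need not increase. We denote by $\Pi(u)$ the first of the partitions in which every adjacent pair costs more than $u$. All steps leading to $\Pi(u)$ cost at most $u$, and $\Pi(u)$ becomes coarser as $u$ grows. Given a threshold $\lambda$, the estimated change-points are the boundaries $\hat\tau_1<\dots<\hat\tau_{\hat K}$ of $\Pi(\lambda)$. The fitted mean $\hat\mu$ equals $\bar X_S$ on each $S\in\Pi(\lambda)$.

Our rates are expressed through
$$\ell(\kappa)=\log\Big(e+\frac1\kappa\Big),\qquad \Lambda(\kappa,w)=w+\frac{\ell(\kappa)\,w}{\log(e+w)},\qquad \theta_n(\kappa)=\Lambda(\kappa,\log n).\tag{2.3}$$
The function $\Lambda$ decreases in $\kappa$ and increases in $w$, and $\Lambda(\kappa,tw)\le t\Lambda(\kappa,w)$ for $t\ge1$.

THEOREM 2.1. *Suppose Assumption 2.1 or 2.2 holds and $K\ge1$. There is a constant $C$ with the following property. Let $0<\alpha<1$ and $w_0=\log(eK/\alpha)$, and suppose*
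$$\lambda\ge C\Big\{\log\frac n\alpha+\max_k\Lambda(\kappa_k,w_0)\Big\},\qquad \min_k\kappa_k^2\Delta_k\ge C\lambda.\tag{2.4}$$
*Then there is an event $\mathcal E$ with $P(\mathcal E)\ge1-\alpha$ on which*
$$\hat K=K\quad\text{and}\quad \kappa_k^2|\hat\tau_k-\tau_k|\le C\Lambda(\kappa_k,w_0)\quad\text{for all }k.$$
*Moreover, for each $k$ and all $w\ge1$,*
$$P\big(\mathcal E\cap\{\kappa_k^2|\hat\tau_k-\tau_k|>C\Lambda(\kappa_k,w)\}\big)\le e^{-w}.\tag{2.5}$$

Theorem 2.1 is proved in Appendix C. On $\mathcal E$ we have $\Pi(\lambda)=\Pi_{n-K-1}$, so the theorem also covers the rule that stops when $K+1$ segments remain. Taking $\alpha=1/n$ gives the following corollary.

COROLLARY 2.1. *Suppose Assumption 2.1 or 2.2 holds, $K\ge1$, and $\kappa_k\ge\kappa$, $\Delta_k\ge\Delta$ for all $k$. If $C\theta_n(\kappa)\le\lambda\le\kappa^2\Delta/C$, then with probability at least $1-1/n$ we have $\hat K=K$ and $\max_k|\hat\tau_k-\tau_k|\le C\theta_n(\kappa)/\kappa^2$.*

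The next theorem shows that the order $\theta_n(\kappa)$ cannot be lowered, whichever stopping rule is used. Distances between sets are Hausdorff distances, and the empty set is at infinite distance from any nonempty set.

THEOREM 2.2. *Suppose Assumption 2.1 holds and $0<\beta<1$. There are an absolute constant $A$ and a constant $c=c(\beta)$ with the following property. Let $\kappa=\kappa(n)$ and the integer $\Delta=\Delta(n)$ satisfy*
$$\Delta\le n^{1-\beta},\qquad 1\le\kappa^2\Delta\le c\,\theta_n(\kappa).$$

(i) *Suppose $\kappa\le(\log n)^{-A}$. Let the mean alternate between $0$ and $\kappa$, with $\tau_k=k\Delta$ for $1\le k\le\lfloor n/\Delta\rfloor-1$. Then, with probability tending to one, the boundary set of every one of $\Pi_0,\dots,\Pi_{n-1}$ is at distance at least $\Delta/4$ from the set of change-points.*

(ii) *Suppose $\kappa>(\log n)^{-A}$ and $n$ is large. For every estimator of the set of change-points there is a mean with jumps $\kappa$ and spacings at least $\Delta$ for which the error is at least $\Delta/4$ with probability at least $1/2$.*

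Part (ii) is the usual information bound (cf. [12]) and is included for completeness. The new statement is part (i). We next consider a single change.

THEOREM 2.3. *Suppose Assumption 2.1 holds, $\tau=\lfloor n/2\rfloor$ and $\mu_i=\kappa\,1\{i>\tau\}$.*

(i) *There are constants $c,C$ such that, if $\kappa\le c$, $1\le w\le\kappa^{-c}$, $n\kappa^2\ge C\Lambda(\kappa,w)$ and $\lambda\ge6\log n$, then with probability at least $ce^{-w}$ no boundary of $\Pi(\lambda)$ lies within distance $c\Lambda(\kappa,w)/\kappa^2$ of $\tau$.*

(ii) *If $\kappa=n^{-\gamma}$ with $0<\gamma<1/2$, and $\lambda=A\log n$ with any fixed $A>0$, then $\liminf_{n\to\infty}P(\hat K\ge2)>0$.*

Theorems 2.2 and 2.3 are proved in Appendix D. Our last result imposes no condition on the jumps or the spacings.

THEOREM 2.4. *Suppose Assumption 2.1 holds and $\lambda\ge C\log n$. For every mean with $K\ge0$ change-points, with probability at least $1-1/n$ we have $\hat K\le2K$ and*
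$$\sum_{i=1}^n(\hat\mu_i-\mu_i)^2\le C(K+1)\Big(\lambda+\frac{\log^2n}{\log\log n}\Big).$$

Theorem 2.4 is proved in Appendix E. For $\lambda$ of order $\log n$ it improves on the order $K\log^2n$ obtained in [2]. In particular, tail-greediness is not needed for consistency in squared error.

**3. Discussion and examples.** We first explain informally where $\theta_n(\kappa)$ comes from. Among $D$ standard normal errors, the largest squared standardized sum is about $2\log D$; see Siegmund and Venkatraman [9] for precise results. Hence the stretches between such extreme intervals have length about $D$ when the costs of the steps reach $2\log D$.

Absorbing one of these stretches from the wrong side of a jump costs about $\kappa^2D$. The jump therefore has little influence until $\kappa^2D$ is comparable to $\log D$, that is, until $D$ is of order $\ell(\kappa)/\kappa^2$. An error of $m$ such lengths occurs with probability about $1/m!$. Among polynomially many change-points, one will have $m$ of order $\log n/\log\log n$. This gives the second term of $\theta_n(\kappa)$.

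EXAMPLE 3.1. Let the jumps be bounded away from zero and the errors be sub-Gaussian. Then $\Lambda(\kappa_k,w)\le Cw$. A threshold of order $\log n$ is consistent as soon as $\min_k\kappa_k^2\Delta_k\ge C\log n$. Each location error is $O_P(\kappa_k^{-2})$, with exponential tails, and $\max_k\kappa_k^2|\hat\tau_k-\tau_k|=O_P(\log(eK))$. For jumps of fixed size and polynomially many possible segments, these orders are optimal [11, 12]. No post-processing is needed.

EXAMPLE 3.2. Let the errors be normal and $\Delta\le n^{1-\beta}$. By Corollary 2.1 and Theorem 2.2, the algorithm works at the optimal signal strength $\kappa^2\Delta\asymp\log n$ exactly when $1/\kappa$ is bounded by a power of $\log n$. If $\kappa=n^{-\gamma}$, it needs $\kappa^2\Delta$ of order $\log^2n/\log\log n$, whereas penalized least squares needs only $\log n$.

EXAMPLE 3.3. Consider the single change of Theorem 2.3(ii), and deterministic thresholds $\lambda_n=o(n\kappa^2)$. Theorems 2.1 and 2.3 show that
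$$P(\hat K=1)\to1\quad\text{if and only if}\quad\lambda_n/\log n\to\infty.$$
In that case $|\hat\tau_1-\tau|$ is $O_P(\kappa^{-2}\log n)$ but not $o_P(\kappa^{-2}\log n)$. Thus a threshold of Schwarz type, or one calibrated under the hypothesis of no change, overestimates $K$ with probability bounded away from zero, although $n\kappa^2$ grows polynomially. The same example accounts for the loss in localization mentioned in Section 1.

We have not tried to optimize constants, and the probability in Theorem 2.3(ii) may be very small. We do not claim that the bound in Theorem 2.4 is sharp. Dependent errors, and small jumps with nonnormal errors, are not treated.

## APPENDIX A

**Merging in pure noise.** Write $z(I)=|I|^{1/2}\bar\varepsilon_I$. The quantity $\Phi(A,B)^{1/2}$ is the modulus of a linear form in the data whose coefficient vector has norm one. We will often use
$$\tfrac12\min(|A|,|B|)\le\frac{|A||B|}{|A|+|B|}\le\min(|A|,|B|),$$
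and the bound $\Phi(A,B)\le z(A)^2+z(B)^2$, valid when $\mu$ is constant on $A\cup B$.

Let $S_k$ be the partial sums of the errors. Under either assumption, exponential supermartingales give, for $v,p,q>0$,
$$P\Big(\max_{k\le N}|S_k|\ge v\Big)\le2e^{-v^2/(2N)},\qquad P(S_k\ge pk+q\text{ for some }k)\le e^{-2pq}.\tag{A.1}$$
The second bound also holds for $-S_k$. Let $0<\gamma<1/2$, and choose $r>1$ with $2\gamma r<1$. Applying the first bound on each range $r^j\le k<r^{j+1}$ yields
$$E\exp\Big(\gamma\max_{k\le N}S_k^2/k\Big)\le C_\gamma\log(eN).\tag{A.2}$$

LEMMA A.1. *Let $A_1,\dots,A_N$ be independent events and $\Sigma=\sum_i P(A_i)$. Suppose $B_i$ is independent of $A_i$ and $P(B_i)\le q$. Then some $A_i\setminus B_i$ occurs with probability at least $1-4/\Sigma-2q$.*

PROOF. By Chebyshev's inequality, more than $\Sigma/2$ of the $A_i$ occur, except with probability $4/\Sigma$. By Markov's inequality, at most $\Sigma/2$ of the $A_i\cap B_i$ occur, except with probability $2q$. □

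Let $\Pi^I(u)$ denote the partition obtained by running the algorithm with threshold $u$ on the observations in $I$ alone.

LEMMA A.2. *Suppose $I$ is a union of segments of $\Pi_N$, and the first $N$ steps cost at most $u$. Then the restriction of $\Pi_N$ to $I$ refines $\Pi^I(u)$. The two are equal if $\Pi_N=\Pi(u)$.*

PROOF. None of these steps removes an endpoint of $I$. A step inside $I$ merges the leftmost cheapest pair inside $I$. Hence the steps inside $I$ are, in order, the first steps of the algorithm on $I$, and they cost at most $u$. If $\Pi_N=\Pi(u)$, all remaining pairs in $I$ cost more than $u$. □

For a large integer $D$, put
$$L=\log D,\qquad a=10^{-3},\qquad\delta=D^{-2a}.$$
Consider the *cell* $W=(0,7D]$ and its central *block* $H=(3D,4D]$. We will also use translates of this configuration. Let the algorithm run on a sequence $(x_i)$ whose index range contains $W$. Call an interval *long* if its length exceeds $2D$. Call a partition *tame* if every long segment $S$ that meets $W$ has $|\bar x_S|\le D^{-1/3}$.

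LEMMA A.3. *There is $c_0>0$ such that, for all large $D$, there are a function $h$ of $(x_i)_{i\in H}$, called the height, and a set of vectors $(x_i)_{i\in W}$, called regular, with the following properties. If the $x_i$ are independent and standard normal, then*
$$P(\text{not regular})\le D^{-c_0},\qquad\sup_vP(|h-v|\le2\delta)\le D^{-c_0}.\tag{A.3}$$
*If $(x_i)_{i\in W}$ is regular, then $h\le6L$, and the following hold whatever the values outside $W$.*

(i) *If $\Pi_0,\dots,\Pi_{N-1}$ are tame and the first $N$ steps cost at most $h-\delta$, then $\Pi_N$ has a boundary strictly between $3D$ and $4D$.*

(ii) *Let $u\ge h+\delta$, and let all partitions up to $\Pi(u)$ be tame. Suppose $t\in[3D,4D]$ separates two segments $A,B$ of $\Pi(u)$, in either order, with $|B|\le\min(|A|,2D)$. Then $A$ is long and $|\bar x_A|\ge c_0(L/D)^{1/2}$.*

PROOF. In this proof $z(I)=|I|^{1/2}\bar x_I$. Put
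$$b=a/10,\qquad s=20aL,\qquad u_0=(2-2b)L,\qquad g=\lfloor D^{a/2}\rfloor.$$
Let $M^+(t)$ and $M^-(t)$ be the maxima of $z(I)^2$ over the intervals $I\subset W$ with left, respectively right, endpoint $t$. A *peak* is an interval $B\subset W$ with $|B|\le D^a$ and $z(B)^2\ge u_0$. A *guard* is an index $i\in H$ with $x_i\ge3\sqrt s$, $M^-(i-1)\le s$ and $M^+(i)\le s$. Define
$$h=\max\{z(B)^2:B\in\Pi^H(s),\ |B|\le D^a\},$$
with $h=0$ if there is no such $B$.

We call the vector regular if the following conditions hold for intervals contained in $W$.

- (R1) $z(I)^2\le6L$ for all $I$.
- (R2) $M^-(t)+M^+(t)\le(2-4b)L$ whenever $t$ is a multiple of $g$.
- (R3) If $A',A,B,B'$ are consecutive and $|A|,|B|\le D^{7a}$, the sum of their four values of $z^2$ is less than $3L$. Here $A'$ and $B'$ may be omitted.
- (R4) No peak lies within distance $2\sqrt D$ of $3D$ or $4D$.
- (R5) No peak contains adjacent intervals $A,A'$ with $\Phi(A,A')>s$.
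- (R6) There are no consecutive intervals $B,A,A'$, read in either direction, such that $B$ is a peak, $|A|\le D^{7a}$ and $z(A)^2+z(A')^2>s$.
- (R7) There is a guard $i_1\in(3D,3D+\sqrt D]$, a guard $i_2\in(4D-\sqrt D,4D]$, and a guard $i_3$ with $x_{i_3}^2\ge u_0$.

*Probabilities.* A given interval is a peak with probability at most $2D^{-1+b}$. We use union bounds, independence of disjoint intervals, and (A.2) with $\gamma=(1-b)/2$. For (R5) we also use that the contrast between $A$ and $A'$ is orthogonal to the sum over the peak, and hence independent of it. Up to a factor $CL^2$, the failure probabilities of (R1)–(R6) are at most $D$ raised to the respective powers
$$-1,\quad 3b-\tfrac a2,\quad 1+14a-3\gamma,\quad -\tfrac12+a+b,\quad 4a+b-10a,\quad 8a+b-20a\gamma.$$
All six powers are negative.

For (R7) we apply Lemma A.1. The events $A_i$ are the lower bounds on $x_i$, and $B_i=\{\max(M^-(i-1),M^+(i))>s\}$, so $q\le CLD^{-20a\gamma}$. We have $\Sigma\ge cD^{1/2-90a}L^{-1/2}$ for $i_1$ and $i_2$, and $\Sigma\ge cD^bL^{-1/2}$ for $i_3$. This proves the first bound in (A.3).

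*Guards.* From now on the vector is regular. Suppose a guard is a segment of a tame partition. Each of its neighbors has average at most $\sqrt s$, so merging it costs at least $2s$. Guards therefore remain single segments as long as the partitions are tame and the steps cost at most $s$. This also applies to the run on $H$ alone.

In particular $\{i_3\}\in\Pi^H(s)$, so $u_0\le h\le6L$. The $\chi_1^2$ density is at most $e^{-u_0/2}$ on $[u_0,\infty)$. Hence
$$P(\text{regular},\ |h-v|\le2\delta)\le4\delta D^{1+a}e^{-u_0/2}=4D^{b-a},$$
and the second bound in (A.3) follows after decreasing $c_0$.

Let $G=(i_1,i_2-1]$. Lemma A.2, applied to the full run and to the run on $H$, gives the following statement.

(∗) If $\Pi_0,\dots,\Pi_{N-1}$ are tame and the first $N$ steps cost at most $s$, then $G$ is a union of segments of $\Pi_N$, and on $G$ the partition $\Pi_N$ refines $\Pi^H(s)$. The two agree on $G$ if $\Pi_N=\Pi(s)$.

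Next, let $A,B$ be adjacent segments of a tame partition, with $B$ within distance $D^a$ of $H$, $|B|\le D^a$ and $|A|>D^{7a}$. By (R1) or tameness, $|\bar x_A|\le\sqrt{6L}\,D^{-7a/2}$. Since $\Phi(A,B)=(1+|B|/|A|)^{-1}(z(B)-|B|^{1/2}\bar x_A)^2$, we obtain
$$|\Phi(A,B)-z(B)^2|\le CLD^{-3a}<\delta.\tag{A.4}$$

*Proof of (i).* Let $B^*\in\Pi^H(s)$ attain the maximum $h$. It is a peak, so by (R4) it lies in $G$ and is not adjacent to $i_1$ or $i_2$. Its two neighbors in $\Pi^H(s)$ are longer than $D^{7a}$. Indeed, a shorter neighbor $A$ would have a further neighbor $A'$ in $\Pi^H(s)$, with $z(A)^2+z(A')^2\ge\Phi(A,A')>s$, contrary to (R6).

Suppose one of the first $N$ steps removes an endpoint of $B^*$, and take the first such step. By (∗), it comes after $\Pi(s)$, and $B^*$ and its two neighbors are segments of $\Pi(s)$. The step therefore merges $B^*$ with a segment longer than $D^{7a}$. By (A.4) it costs more than $h-\delta$, which is a contradiction.

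*Proof of (ii).* All adjacent pairs of $\Pi(u)$ cost more than $u\ge u_0+\delta$. We first exclude $|B|\le D^a$.

Suppose $|B|\le D^a$ and $|A|\le D^{7a}$. Let $A'$ be the other neighbor of $A$. If $A'$ is not long, then $z(A')^2+z(A)^2>u$. If it is long, tameness gives $|z(A)|\ge\sqrt u-1$. The same alternative holds for $B$ and its other neighbor. Each side thus contributes at least $3L/2$, contrary to (R3).

Suppose $|B|\le D^a$ and $|A|>D^{7a}$. By (A.4), $z(B)^2>u-\delta\ge h$. Thus $B$ is a peak, and it lies in $G$ by (R4). It is a union of segments of $\Pi(s)$, and by (R5) it is a single one. Now (∗) gives $B\in\Pi^H(s)$, so $z(B)^2\le h$, again a contradiction.

Hence $|B|>D^a$. Move $t$ to a nearest multiple of $g$, keeping the outer endpoints of $A$ and $B$. By (R1), this changes $z(B)$ by at most $C\sqrt L\,D^{-a/4}\le1$. The same is true of $z(A)$ if $A$ is not long. In that case (R2) would give
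$$\Phi(A,B)^{1/2}\le\sqrt{(2-4b)L}+2<\sqrt{u_0},$$
which is false. So $A$ is long, and
$$\sqrt{u_0}\le\Phi(A,B)^{1/2}\le\sqrt{(2-4b)L}+1+\sqrt{2D}\,|\bar x_A|.$$
This proves (ii) for small enough $c_0$. □

## APPENDIX B

**The probability of a sweep.** Fix $\rho=1/200$. Let $\kappa>0$, and let $V\subset(0,n]$ be a real interval such that $\mu_i=\nu$ for all indices $i$ that meet $V$. We say that $V$ is *$\kappa$-swept* if, for some $N$, the algorithm merges segments $F_1,\dots,F_N$ with their respective right neighbors $P_1,\dots,P_N$ in such a way that the following conditions hold.

- (S1) The *pieces* $P_1,\dots,P_N$ are consecutive, each meets $V$, together they cover $V$, and $|P_j|\le99|F_j|$.
- (S2) Every segment $F$ with $F_1\subset F\subset F_N$, which we call a *front*, satisfies $\kappa/4\le\nu-\bar X_F\le2\kappa$.
- (S3) Just before it is merged with $F_j$, the piece $P_j$ has a right neighbor $Q_j$, and both $\bar\mu_{P_j}$ and $\bar\mu_{Q_j}$ are within $\rho\kappa$ of $\nu$.

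We use the same term for the three variants obtained by exchanging left and right, or the sign in (S2), or both.

Any two segments are nested or disjoint. It follows that the $N$ merges occur in the order of $j$, and that $Q_j\subset P_{j+1}$ for $j<N$. It also follows that, before the last of them, every segment meeting $V$ is a front or is contained in a piece. Since the algorithm is greedy,
$$\Phi(P_j,Q_j)^{1/2}\ge\Phi(F_j,P_j)^{1/2}\ge\tfrac1{10}|P_j|^{1/2}|\bar X_{P_j}-\bar X_{F_j}|.\tag{B.1}$$

PROPOSITION B.1. *Let $\kappa>0$ under Assumption 2.1, or $\kappa\ge\kappa_*$ under Assumption 2.2. There is a constant $C_1$ such that, if $w\ge1$ and $V$ has length $R\ge C_1\Lambda(\kappa,w)/\kappa^2$, then $V$ is $\kappa$-swept with probability at most $e^{-w}$.*

We treat the variant written out above. The other three are handled in the same way, since the direction in which ties are broken plays no role. Write $\ell=\ell(\kappa)$ and $\omega=\rho^2\kappa^2/4$.

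Given an integer $D$, call an interval $U$ of indices *rough* if $|U|\ge D$ and some interval $I\subset U$ has $z(I)^2\ge\rho^2\kappa^2|U|$. If $A,B$ are adjacent, $|A|\ge D$, and neither $A$ nor $A\cup B$ is rough, then
$$|\bar\varepsilon_A|\le\rho\kappa,\qquad\Big(\frac{|A||B|}{|A|+|B|}\Big)^{1/2}|\bar\varepsilon_B|\le\rho\kappa|A|^{1/2}.\tag{B.2}$$

LEMMA B.1. *There is an absolute constant $C_0$ such that the following hold if $D\ge C_0\ell/\kappa^2$.*

(i) *A given index lies in a rough interval of length at least $R$ with probability at most $e^{-\omega R}$.*

(ii) *The length $Z$ of the union of the rough intervals meeting $V$ satisfies $P(Z>R/100)\le e^{2-\omega R/400}$.*

PROOF. An interval of length $d$ is rough with probability at most $2d^2e^{-2\omega d}$. We have
$$\Sigma:=\sum_{d\ge D}2d^3e^{-\omega d}\le C\max(1,\omega^{-4})e^{-\omega D/2}\le\min(1,\omega/400)$$
if $C_0$ is large. A union bound gives (i).

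Every finite family of intervals has a disjoint subfamily whose total length is at least half the length of the union. Disjoint intervals are rough independently, and at most $(R+2)d$ intervals of length $d$ meet $V$. Summing over all disjoint families gives
$$Ee^{\omega Z/2}\le\prod_{U:\,U\cap V\ne\emptyset}\big(1+P(U\text{ is rough})e^{\omega|U|}\big)\le e^{(R+2)\Sigma}.$$
Markov's inequality gives (ii). □

LEMMA B.2. *In a sweep, every piece of length at least $D$ is contained in a rough interval.*

PROOF. Suppose neither $P_j$ nor $P_j\cup Q_j$ is rough. By (S3) and (B.2), the left side of (B.1) is at most $4\rho\kappa|P_j|^{1/2}$. By (S2), the right side is at least $\frac1{10}(\frac14-2\rho)\kappa|P_j|^{1/2}$, which is larger. □

Call a cell contained in $V$ *finely swept* if all pieces that meet it are shorter than $D$. The next lemma deals with jumps of moderate size.

LEMMA B.3. *Suppose the errors are as in Assumption 2.2, and $\kappa$ lies in a fixed compact subset of $(0,\infty)$. If $D$ is large enough, there is an event of probability at least $0.9$, depending only on the errors in a cell, on which that cell is not finely swept in any sweep.*

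PROOF. Take the cell to be $(0,7D]$, and define $M^\pm$ from its errors as in the proof of Lemma A.3. Put $d=\lfloor\sqrt L\rfloor$ and $\zeta=\kappa/(20\sqrt d)$. Consider three conditions.

- (a) $z(I)^2\le6L$ for all intervals $I$ in the cell.
- (b) $M^-(t)+M^+(t)\le L^{1/3}$ for $4D\le t\le4D+L^2$.
- (c) There is an interval $I\subset(D,2D]$ of length $d$ on which the errors are at least $-\kappa/16$ and differ from each other by at most $\zeta$. Moreover, every interval $J$ in the cell that is adjacent to $I$ has $\sum_J\varepsilon_i\ge-\kappa|J|/16-\kappa d/96$.

By (A.1) and (A.2), conditions (a) and (b) hold with probability tending to one as $D\to\infty$. For (c), Cantelli's inequality gives $P(\varepsilon_1\ge-\kappa/16)\ge c$. The tails are uniformly bounded, so some subinterval of $[-\kappa/16,\infty)$ of length $\zeta$ has probability at least $c/\sqrt d$. Now $\lfloor D/d\rfloor(c/\sqrt d)^d\to\infty$, and by (A.1) the last requirement in (c) fails for a given $I$ with probability at most $2e^{-cd}$. Lemma A.1 shows that (c) also holds with probability tending to one.

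Assume (a)–(c), and suppose the cell is finely swept. Two consecutive pieces $P_j,P_{j+1}$ cannot both lie in $I$, because then
$$\Phi(P_j,Q_j)\le d\zeta^2<\tfrac12(3\kappa/16)^2\le\Phi(F_j,P_j).$$
So some piece $P$ contains at least $d/3$ points of $I$. By (c), $\bar\varepsilon_P\ge-\kappa/8$. By (B.1), absorbing $P$ costs at least $c\kappa^2d>L^{1/3}$.

Hence $\Pi(L^{1/3})$ occurs before $P$ is absorbed, and its segments that meet $(3D,5D]$ are contained in pieces. By (b), it has no boundary in $[4D,4D+L^2]$. Therefore some piece $P_j\subset(3D,5D]$ has length at least $\lfloor L^2\rfloor$, and $Q_j$ lies in the cell. By (a), the left side of (B.1) is at most $\sqrt{12L}$. The right side is at least $(\kappa\lfloor L^2\rfloor^{1/2}/4-\sqrt{6L})/10$. This is impossible for large $D$. □

PROOF OF PROPOSITION B.1. Let $D_0=\lceil C_0\ell/\kappa^2\rceil$. If $D_0=1$, take $D=1$. A sweep then forces $Z\ge R$ by Lemma B.2, and Lemma B.1 completes the proof.

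Suppose $D_0\ge2$, so that $\kappa$ is bounded above. Let $\kappa_0$ be a small absolute constant. Under Assumption 2.1 with $\kappa\le\kappa_0$, take $D=D_0$. In the remaining cases $\kappa$ lies in a compact set, and we take for $D$ a constant that exceeds $D_0$ and is large enough for Lemma B.3. In both cases $D\le C\ell/\kappa^2$, so $R\ge30D$ if $C_1$ is large. Then $V$ contains $x$ disjoint cells, where
$$x\ge\frac R{10D}\ge cC_1\Big(\frac w\ell+\frac w{\log(e+w)}\Big).\tag{B.3}$$

Each component of the union of the rough intervals meeting $V$ has some length $y\ge D$, and it meets at most $3y/D$ cells. If $Z\le R/100$, at least half of the cells therefore meet no rough interval. By Lemma B.2, these cells are finely swept in any sweep of $V$. In view of Lemma B.1, it remains to bound the probability of a sweep with at least $m=\lceil x/2\rceil$ finely swept cells.

If $\kappa$ lies in a compact set, Lemma B.3 and Hoeffding's inequality bound this probability by $e^{-cx}\le e^{-cC_1w}$.

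Now let the errors be normal and $\kappa\le\kappa_0$. We may assume that $D$ is large, $\log D\ge\ell$ and $2\kappa\le D^{-1/3}$. Apply Lemma A.3 to $X-\nu$ in each cell, and let $h_i$ be the height of cell $i$. We claim that any two regular, finely swept cells $i<j$ satisfy
$$h_j>h_i-2\delta.\tag{B.4}$$

Consider the step at which the front absorbs the last point of the central block of cell $i$. Before this step, every long segment meeting cell $i$ is a front, so the partitions are tame for that cell. By Lemma A.3(i), this step or an earlier one costs more than $u=h_i-\delta$. Thus $\Pi(u)$ occurs before this step. Up to $\Pi(u)$, all segments meeting cell $j$ are contained in pieces, and so are shorter than $D$. In particular, $\Pi(u)$ has a boundary in the central block of cell $j$ that separates two such segments. Lemma A.3(ii) gives $u<h_j+\delta$, which is (B.4).

Put $q=\lfloor\min(m,D^{c_0/2})\rfloor$. Choose $q-1$ quantiles of the law of $h$ so that each of the $q$ open intervals they determine has probability at most $1/q$. Give a cell the label $0$ if it is not regular or if its height is within $2\delta$ of one of these quantiles. Otherwise label it by the number of the interval that contains its height.

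The labels are independent. By (A.3), each value is taken with probability at most $1/q$. By (B.4), the nonzero labels of finely swept cells are nondecreasing. There are at most $4^m$ choices of $m$ cells, at most $2^m$ choices of the zero labels among them, and at most $2^{m+q}\le4^m$ nondecreasing sequences of a given length. The probability in question is therefore at most $(32/q)^m$.

For large $C_1$ and small $\kappa_0$ we have $q\ge32^2$, and (B.3) gives $\log m\ge c\log(e+w)$. Consequently,
$$(32/q)^m\le q^{-m/2}\le\exp\{-c\min(m\log m,\ m\ell)\}\le e^{-cC_1w}.$$
We add the four variants and choose $C_1$ large. □

## APPENDIX C

**Proof of Theorem 2.1.** Let
$$\Gamma=\{z(I)^2\le\lambda/8\text{ for all intervals }I\},\qquad\text{so that}\qquad P(\Gamma^c)\le2n^2e^{-\lambda/16}.\tag{C.1}$$
Throughout this appendix, $\kappa_k^2\Delta_k\ge10^4\lambda$ for all $k$. The *overshoot* of an interval $S$ at $\tau_k$ is
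$$o_k(S)=\min\big(|S\cap(0,\tau_k]|,\ |S\cap(\tau_k,n]|\big).$$
Call $S$ *admissible* if $\kappa_k^2o_k(S)\le\lambda$ for all $k$.

Run the algorithm until it reaches $\Pi(\lambda)$ or creates an inadmissible segment, whichever happens first. Every step of this stopped run costs at most $\lambda$ and is applied to a partition into admissible segments. Let $E_k$ be the largest overshoot at $\tau_k$ of any segment in the stopped run, including the last one created.

LEMMA C.1. *Let $S$ be admissible and meet $(\tau_k-\Delta_k/2,\tau_k+\Delta_k/2]$. Then $\bar\mu_S$ is within $\rho\kappa_k$ of the average over $S$ of the function that equals $\mu_{\tau_k}$ up to $\tau_k$ and $\mu_{\tau_k+1}$ afterwards.*

PROOF. It suffices to treat the parts of $S$ on the two sides of $\tau_k$ separately. Let $d=\tau_{k+1}-\tau_k$, and suppose the right part extends beyond $\tau_{k+1}$. It then has at least $d/2>\lambda/\kappa_{k+1}^2$ points up to $\tau_{k+1}$. By admissibility it has at most $\lambda/\kappa_{k+1}^2\le\Delta_{k+1}$ points beyond $\tau_{k+1}$. These points change its average by at most $2\lambda/(\kappa_{k+1}d)$. This is at most $\rho\kappa_k$, because $d\ge\max(\Delta_k,\Delta_{k+1})$ implies $\kappa_k\kappa_{k+1}d\ge10^4\lambda$. The left part is treated in the same way. □

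LEMMA C.2. *There is a constant $C_2$ such that, if $w\ge1$ and $C_2\Lambda(\kappa_k,w)\le\kappa_k^2y\le\lambda$, then $P(\Gamma\cap\{E_k>y\})\le e^{-w}$.*

PROOF. Drop the index $k$, and assume that the means on the two sides of $\tau$ are $0$ and $\kappa$. Put $R=y/16$, and define rough intervals with $D=\lceil C_0\ell/\kappa^2\rceil$. For large $C_2$, either $D=1$ or $R\ge D$. Let $\Omega$ be the event that no rough interval of length at least $R$ contains the index $\tau$. We show that on $\Gamma\cap\Omega\cap\{E>y\}$ one of the intervals
$$(\tau+R,\tau+2R],\quad(\tau-16R,\tau-8R],$$
or one of their mirror images about $\tau$, is $\kappa$-swept. By Lemma B.1(i) and Proposition B.1, this gives the bound $5e^{-w-2}\le e^{-w}$ for large $C_2$.

Follow the increasing sequence of segments $F$ that contain the index $\tau$. Write $l=|F\cap(0,\tau]|$, $r=|F\cap(\tau,n]|$ and $f=l+r$. Since $E>y$, both $l$ and $r$ exceed $16R$ by the end of the stopped run. If $F$ is admissible and $f>R$, Lemma C.1 and $\Omega$ give
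$$|\bar X_F-\kappa r/f|\le2\rho\kappa.\tag{C.2}$$

Consider a step at which $f>R$, $r<y$, and $F$ absorbs its right neighbor $P$. Lemma C.1 gives $|\bar\mu_P-\kappa|\le\rho\kappa$. Call the step a *leap* if $|P|>99f$. We need two facts, whose mirror images also hold.

*Fact 1. At a leap, $l<4r$.* Suppose $l\ge4r$. Then $|\bar X_F|\le(1/5+2\rho)\kappa$. Since $F\cup P$ is not rough, $|\bar\varepsilon_P|\le2\rho\kappa$. Thus
$$\Phi(F,P)^{1/2}\ge0.7\kappa\sqrt f.$$
The step costs at most $\lambda$, so $f\le3\lambda/\kappa^2<\Delta/2$. Hence $F$ has a left neighbor $O$, and $|\bar\mu_O|\le\rho\kappa$ by Lemma C.1. Since $O\cup F$ is not rough, (B.2) gives
$$\Phi(O,F)^{1/2}\le(1/5+4\rho)\kappa\sqrt f.$$
The algorithm would then not have merged $F$ with $P$.

*Fact 2. If the step is not a leap and $\bar X_F\le3\kappa/4$, then (S3) holds for $P$, with $\nu=\kappa$.* Indeed,
$$\sqrt\lambda\ge\Phi(F,P)^{1/2}\ge\tfrac1{10}\big\{(\tfrac14-\rho)\kappa|P|^{1/2}-|z(P)|\big\}.$$
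On $\Gamma$ this gives $|P|\le2100\lambda/\kappa^2$, so $r+|P|+1\le\Delta/2$. Thus $P$ has a right neighbor to which Lemma C.1 applies.

Consider the first segment of the sequence with $\max(l,r)>R$. Exactly one of $l,r$ exceeds $R$, and by symmetry we assume that it is $l$. The right neighbors absorbed afterwards cover $V_1=(\tau+R,\tau+2R]$. While $V_1$ is being covered we have $r<2R<2l$, so (C.2) gives $\kappa/4\le\kappa-\bar X_F\le2\kappa$. If none of the steps that absorb a part of $V_1$ is a leap, Fact 2 shows that $V_1$ is $\kappa$-swept.

If one of them is a leap, then $l<8R$ at that step by Fact 1, and $r>99R$ after it. The left neighbors absorbed later cover $V_2=(\tau-16R,\tau-8R]$. While $V_2$ is being covered, $l<16R$, so $r\ge4l$. By the mirror image of Fact 1, none of these steps is a leap. By (C.2), $\kappa/4\le\bar X_F\le2\kappa$. The mirror image of Fact 2 now shows that $V_2$ is $\kappa$-swept. □

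We complete the proof of Theorem 2.1. Define
$$\mathcal E=\Gamma\cap\{\kappa_k^2E_k\le C_2\Lambda(\kappa_k,w_0)\text{ for all }k\}.$$
If the constant in (2.4) is large, then $P(\Gamma^c)\le\alpha/2$ and $C_2\Lambda(\kappa_k,w_0)\le\lambda/8$. By Lemma C.2, $P(\mathcal E^c)\le\alpha/2+Ke^{-w_0}\le\alpha$.

On $\mathcal E$ no inadmissible segment is created, so the stopped run reaches $\Pi(\lambda)$. This partition has a boundary $t_k$ with $|t_k-\tau_k|\le E_k\le\lambda/(8\kappa_k^2)$ for each $k$. Put $t_0=0$ and $t_{K+1}=n$. On $(t_k,t_{k+1}]$ the mean differs from a constant by a vector of squared norm at most $\lambda/4$. On $\Gamma$, any two adjacent intervals $A,B\subset(t_k,t_{k+1}]$ therefore satisfy
$$\Phi(A,B)^{1/2}\le\sqrt{\lambda/4}+\sqrt{z(A)^2+z(B)^2}\le\sqrt\lambda.$$
So $\Pi(\lambda)$ has no other boundaries, and $\hat\tau_k=t_k$. Inequality (2.5) follows from Lemma C.2 for $w\le w_0$, and from the definition of $\mathcal E$ for $w>w_0$. □

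## APPENDIX D

**Proofs of Theorems 2.2 and 2.3.** Both theorems rest on prescribing the order of the heights of consecutive blocks.

LEMMA D.1. *There is $c_1\in(0,1)$ with the following property. Suppose Assumption 2.1 holds and $\mu$ takes only the values $0$ and $\kappa$. Let $H_1,\dots,H_m$ be consecutive blocks of length $D$, with $\mu$ constant on each. Let $U\subset(0,n]$ consist of these blocks and three more on each side. Suppose $D$ is large, $\kappa^2D\le c_1\log D$ and $m\le D^{c_1}$. Let $h_j$ be the height computed from the errors in $H_j$.*

*For each ordering of $1,\dots,m$ there are an event $\mathcal A$, depending only on the errors in $U$, and an event $\mathcal B$, depending only on the errors outside $U$, such that*
$$P(\mathcal A)\ge\frac1{2\,m!},\qquad P(\mathcal B)\le D^{-c_1}.$$
*On $\mathcal A\setminus\mathcal B$ the heights are in the given order, are at most $6\log D$, differ from each other by more than $2\delta$, and satisfy the following.*

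(i) *For $u\le h_j-\delta$, $\Pi(u)$ has a boundary strictly between the endpoints of $H_j$.*

(ii) *If $H_j$ has a neighboring block of greater height, then for $u\ge h_j+\delta$, $\Pi(u)$ has no boundary in the closure of $H_j$.*

PROOF. Let $\nu_j$ be the mean on $H_j$, let $W_j$ be the cell with central block $H_j$, and put $\eta=c_0/8$. Let $\mathcal A_0$ be the event that the following three conditions hold.

- (a) The error sum over any subinterval of any of the $m+6$ blocks has modulus at most $\eta\sqrt{DL}$.
- (b) The heights differ from each other by more than $2\delta$.
- (c) For every $j$, the vector $(X_i-\nu_j)_{i\in W_j}$ is regular, and it remains so under every permutation of the error vectors of $H_1,\dots,H_m$.

By (A.1), condition (a) fails with probability at most $2(m+6)D^{-\eta^2/8}$. By (A.3), condition (b) fails with probability at most $m^2D^{-c_0}$.

Condition (c) involves at most $m(m+6)^7$ vectors. Each is a standard normal vector shifted by a vector of squared norm at most $6\kappa^2D$. Its likelihood ratio with respect to the standard normal law has second moment at most $e^{6\kappa^2D}$. By the Cauchy–Schwarz inequality, it fails to be regular with probability at most $D^{-c_0/2+3c_1}$. Thus $P(\mathcal A_0)\ge1/2$ if $c_1$ is small and $D$ is large.

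The event $\mathcal A_0$ is invariant under permutations of the $m$ error vectors. Its intersection $\mathcal A$ with the event that the heights are in the given order therefore has probability at least $1/(2\,m!)$.

Let $\mathcal B$ be the event that, for some $k$, the sum of the $k$ errors immediately to the left or to the right of $U$ has modulus above $\eta(L/D)^{1/2}(k+D)$. By (A.1), $P(\mathcal B)\le4D^{-2\eta^2}\le D^{-c_1}$.

A long interval $S$ meets at most $2|S|/D$ blocks. On $\mathcal A\setminus\mathcal B$, every long interval $S$ that meets $U$ therefore satisfies
$$|\bar X_S-\nu_j|\le(4\eta+\sqrt{c_1})(L/D)^{1/2}<c_0(L/D)^{1/2}\tag{D.1}$$
for all $j$. So all partitions are tame for each $W_j$, and (i) follows from Lemma A.3(i).

It suffices to prove (ii) for $u=h_j+\delta$. By (i), the higher neighboring block then contains a boundary in its interior. A boundary in the closure of $H_j$ would thus be the endpoint of a segment shorter than $2D$. Lemma A.3(ii) would then contradict (D.1). □

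We will use the following consequence. Let $m=2p$, let $p$ blocks lie on each side of a change-point $\tau$, and prescribe increasing heights. On $\mathcal A\setminus\mathcal B$, with $u=h_{m-1}+\delta\le6\log D$,
$$\Pi(u)\text{ has no boundary in }[\tau-pD,\tau+(p-1)D]\text{ and has one in }(\tau+(p-1)D,\tau+pD).\tag{D.2}$$

PROOF OF THEOREM 2.2. (i) Put $A=1/c_1$ and
$$D=\min(\lfloor c_1\ell/\kappa^2\rfloor,\lfloor\Delta/8\rfloor),\qquad p=\lfloor\Delta/(2D)\rfloor,\qquad m=2p.$$
For large $n$ we have $D\ge\kappa^{-2}/16$. Hence $\log D\ge\ell$, $\kappa^2D\le c_1\log D$ and $D^{c_1}\ge\log n$. Since $\ell\ge\log\log n$,
$$m\le\max\Big(16,\frac{2\kappa^2\Delta}{c_1\ell}\Big)\le\frac\beta2\,\frac{\log n}{\log\log n}$$
if $c(\beta)$ is small. Thus $m!\le n^{\beta/2}$.

Apply Lemma D.1 around each $\tau_k$ with $k$ odd. The sets $U$ are disjoint, and there are at least $n^\beta/3$ of them. By Lemma A.1, with probability tending to one, (D.2) holds at some change-point $\tau$.

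Now $(p-1)D\ge\Delta/4$ and $pD\le\Delta/2$. Therefore $\Pi(u)$ and all earlier partitions have a boundary at distance at least $\Delta/4$ from every change-point. All later partitions have no boundary within distance $\Delta/4$ of $\tau$.

(ii) Here $\theta_n(\kappa)\le C\log n$, so $\kappa^2\Delta\le(\beta/4)\log n$ if $c(\beta)$ is small. For $0\le j<\lfloor n/(4\Delta)\rfloor$, consider the mean that equals $\kappa$ on $((4j+1)\Delta,(4j+2)\Delta]$ and zero elsewhere. The change-point sets of these means are at distance at least $4\Delta$ from each other. The pairwise Kullback–Leibler divergences equal $\kappa^2\Delta$. Fano's inequality gives the claim. □

PROOF OF THEOREM 2.3. In both parts take $D=\lfloor c_1\ell/\kappa^2\rfloor$. For small $\kappa$ we have $D\ge c_1\ell/(2\kappa^2)$ and $\kappa^2D\le c_1\log D$.

(i) Take $p=\max\{2,\lfloor w/(8\log(e+w))\rfloor\}$ and $m=2p$. Then $m!\le24e^w$. If $c$ is small and $C$ is large, then $m\le D^{c_1}$ and the $m+6$ blocks fit into $(0,n]$. So (D.2) holds with probability at least $ce^{-w}$, at a level $u\le\lambda$. Since $w\le\kappa^{-c}$, we have $\Lambda(\kappa,w)\le C\ell w/\log(e+w)$. Hence $(p-1)D\ge c\Lambda(\kappa,w)/\kappa^2$.

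(ii) Let $p$ be a large fixed integer and $m=4p$, with $2p$ blocks on each side of $\tau$. Choose an ordering in which $H_p$ and $H_{3p+1}$ have the two greatest heights and every other block has a higher neighbor. Let $u$ be the third greatest height plus $\delta$. On $\mathcal A\setminus\mathcal B$, the partition $\Pi(u)$ has three distinct segments that contain, respectively,
$$H_1\cup\dots\cup H_{p-1},\qquad H_{p+1}\cup\dots\cup H_{3p},\qquad H_{3p+2}\cup\dots\cup H_{4p}.$$

Consider the first step that puts two of these three sets into one segment. Just before it, the averages of $\mu$ over the two outer segments are $0$ and $\kappa$. The middle segment has between $pD$ and $(p+1)D$ points on each side of $\tau$, so its average lies in $[\kappa/3,2\kappa/3]$.

Except with probability $2/n$, all intervals have $z(I)^2\le6\log n$. The square root of the cost of this step is then at least
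$$\frac\kappa3\sqrt{(p-1)D/2}-\sqrt{12\log n}.$$
Since $\kappa^2D\ge c_1\gamma(\log n)/2$, this exceeds $\sqrt{A\log n}$ if $p$ is large. Thus $\Pi(\lambda)$ occurs before this step, and $P(\hat K\ge2)\ge1/(4\,m!)-2/n$ for large $n$. □

## APPENDIX E

**Proof of Theorem 2.4.** Put $\lambda'=\lambda+C\log^2n/\log\log n$. If $C$ is large, then $\lambda'\ge C_1\Lambda(\kappa,4\log n)$ whenever $\kappa^2\ge1/n$.

Consider all integer powers $\kappa$ of two with $\lambda'/n\le\kappa^2\le62\lambda'$. For each of them, consider all intervals $V$ of length $\lambda'/\kappa^2$ that have an integer endpoint and on which $\mu$ is constant. There are at most $n^2$ such pairs. By Proposition B.1 and (C.1), with probability at least $1-1/n$ the event $\Gamma$ holds and no such $V$ is $\kappa$-swept. We work on this event, and consider only the steps leading to $\Pi(\lambda)$.

Call an interval *mixed* if $\mu$ is not constant on it. Adjacent intervals whose union is not mixed cost at most $\lambda/4$. So the union of any two adjacent segments of $\Pi(\lambda)$ has a change-point in its interior. Each change-point is interior to at most two such unions, whence $\hat K\le2K$. This counting argument is the one used for post-processing in [2, 6].

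Write $\operatorname{SS}(I)=\sum_{i\in I}(\mu_i-\bar\mu_I)^2$. Then
$$\sum_i(\hat\mu_i-\mu_i)^2=\sum_{S\in\Pi(\lambda)}\{\operatorname{SS}(S)+z(S)^2\}\le\sum_{S\in\Pi(\lambda)}\operatorname{SS}(S)+(2K+1)\lambda.\tag{E.1}$$
A merge of $A$ and $B$ increases the sum of the $\operatorname{SS}$ by
$$\frac{|A||B|}{|A|+|B|}(\bar\mu_A-\bar\mu_B)^2\le\big(\sqrt\lambda+\sqrt{\lambda/4}\big)^2\le3\lambda.\tag{E.2}$$

LEMMA E.1. *Let $G_0\subset\dots\subset G_N$ be segments, each obtained from the previous one by a single merge. Suppose $\mu=\nu$ on the part $J$ of $G_N$ to the right of $G_0$, and put $d=|\bar\mu_{G_0}-\nu|$. If $d^2|G_0|\ge100\lambda'$ and $|\bar\mu_{G_j}-\bar\mu_{G_0}|\le d/2$ for $j<N$, then $|J|\le100\lambda'/d^2$. The same holds on the left.*

PROOF. For $j<N$ we have $|\bar\varepsilon_{G_j}|\le d/10$. So $\bar X_{G_j}-\nu$ has a fixed sign and modulus in $[0.4d,1.6d]$. By (E.2), a piece $P$ absorbed by $G_j$ on the right satisfies $\min(|G_j|,|P|)\le24\lambda'/d^2$. Hence $|P|\le24\lambda'/d^2\le|G_j|$.

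Suppose $|J|>100\lambda'/d^2$. Then there is at least one piece, so $d^2\le24\lambda'$. Choose a power of two $\kappa\in[0.8d,1.6d)$, and let $V$ be the initial part of $J$ of length $\lambda'/\kappa^2\le2\lambda'/d^2$. Every piece meeting $V$ is followed by another piece in $J$, so (S3) holds. Conditions (S1) and (S2) hold as well. Thus $V$ is $\kappa$-swept, which we have excluded. □

Call a merge *special* if it removes a boundary that is a change-point, or if it joins two mixed segments. Only merges of the first kind increase the number of mixed segments, and those that are only of the second kind decrease it. There are therefore at most $2K$ special merges.

Every other merge that increases the sum of the $\operatorname{SS}$ belongs to a *chain*. A chain starts with the segment created by a special merge. It grows by absorbing segments with a constant mean $\nu_1$ on the left and a constant mean $\nu_2$ on the right. By (E.1) and (E.2), it suffices to show that $\operatorname{SS}$ increases by at most $C\lambda'$ along each chain.

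For a member $F$ of a chain, put $f=|F|$, $d_i=|\bar\mu_F-\nu_i|$ and $e(F)=f\max(d_1,d_2)^2$. Let a later member $F'$ have $l$ more points on the left and $r$ more on the right. Comparing $\mu$ on $F'$ with the constants $\bar\mu_F$ and $\nu_2$ gives
$$\operatorname{SS}(F')-\operatorname{SS}(F)\le\min\{ld_1^2+rd_2^2,\ fd_2^2+l(\nu_1-\nu_2)^2\}.\tag{E.3}$$
We also have
$$|\bar\mu_{F'}-\bar\mu_F|\le\frac{ld_1+rd_2}{f+l+r}.\tag{E.4}$$

Consider first the initial part of the chain on which $e<12800\lambda'$. The second bound in (E.3) is at most $e(F)+4e(F')$, so the increase along this part is at most $C\lambda'$. The next merge adds at most $3\lambda$. Now let $F$ be the first member with $e(F)\ge12800\lambda'$, if there is one. By symmetry we assume $d_1\ge d_2$.

Suppose $fd_2^2\ge800\lambda'$. As long as $l\le100\lambda'/d_1^2$ and $r\le100\lambda'/d_2^2$, the right side of (E.4) is at most $d_2/4$. By Lemma E.1, neither inequality can be the first to fail. The first bound in (E.3) shows that the remaining increase is at most $200\lambda'$.

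Suppose $fd_2^2<800\lambda'$, so that $d_2\le d_1/4$. As long as $l\le100\lambda'/d_1^2$, the right side of (E.4) is at most $d_1/128+d_2\le d_1/2$. By Lemma E.1, this inequality never fails. The second bound in (E.3) shows that the remaining increase is at most $1200\lambda'$. □

## REFERENCES

[1] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities: A Nonasymptotic Theory of Independence.* Oxford Univ. Press. (A general reference for the standard inequalities used above.)

[2] Fryzlewicz, P. (2018). Tail-greedy bottom-up data decompositions and fast multiple change-point detection. *Ann. Statist.* **46** 3390–3421.

[3] Grimm, E. C. (1987). CONISS: A FORTRAN 77 program for stratigraphically constrained cluster analysis by the method of incremental sum of squares. *Computers & Geosciences* **13** 13–35.

[4] Keogh, E., Chu, S., Hart, D. and Pazzani, M. (2004). Segmenting time series: A survey and novel approach. In *Data Mining in Time Series Databases* 1–21. World Scientific.

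[5] Maeng, H. and Fryzlewicz, P. (2023). Detecting linear trend changes in data sequences. *Statist. Papers.* arXiv:1906.01939.

[6] Maeng, H., Wang, T. and Fryzlewicz, P. (2026). High-dimensional sparsity-adaptive multiple change-point detection. arXiv:2607.20928.

[7] Park, J., Yang, T., Maeng, H. and Song, H. (2026). Multiple change-point detection via bottom-up scanning. arXiv:2609.31116.

[8] Shin, S. J., Wu, Y. and Hao, N. (2020). A backward procedure for change-point detection with applications to copy number variation detection. *Canad. J. Statist.* **48** 366–385.

[9] Siegmund, D. and Venkatraman, E. S. (1995). Using the generalized likelihood ratio statistic for sequential detection of a change-point. *Ann. Statist.* **23** 255–271.

[10] Truong, C., Oudre, L. and Vayatis, N. (2020). Selective review of offline change point detection methods. *Signal Processing* **167** 107299.

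[11] Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. *Ann. Statist.* **51** 1586–1610.

[12] Wang, D., Yu, Y. and Rinaldo, A. (2020). Univariate mean change point detection: Penalization, CUSUM and optimality. *Electron. J. Stat.* **14** 1917–1961.

[13] Ward, J. H. (1963). Hierarchical grouping to optimize an objective function. *J. Amer. Statist. Assoc.* **58** 236–244.

[14] Yu, M. and Chen, X. (2022). A robust bootstrap change point test for high-dimensional location parameter. *Electron. J. Stat.* **16** 1096–1152.
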